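\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Scattering without weights]{Large data scattering without weights for the mass-subcritical inhomogeneous cubic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
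We prove that every $H^1$ solution of the defocusing equation
$$
iu_t=-\Delta u+|x|^b|u|^2u,\qquad x\in\R^d,\quad d-2<b<d-1,
$$
radial if $d\ge2$, scatters in $L^2$. This is the whole range in which the nonlinearity is both mass-subcritical and short-range. No smallness, spatial decay or low frequency condition is imposed on the data. The equation is not integrable, but we control it through the Riccati equation of the Zakharov--Shabat system. The main tools are a monotonicity inequality for the transmission coefficient, which replaces the pseudo-conformal law, and a Morawetz estimate at the level of the mass.
\end{abstract}

\maketitle

\section{Introduction}

We study the long time behavior of the defocusing inhomogeneous cubic Schr\"odinger equation
\begin{equation}\label{eq}
\left\{\begin{array}{l} iu_t=-\Delta u+|x|^b|u|^2u\quad\text{in }\R^{1+d},\\ u(0)=\varphi\in H^1(\R^d),\end{array}\right.
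\end{equation}
where $d\ge1$, $d-2<b<d-1$, and $\varphi$ is radial if $d\ge2$. The problem is locally well-posed; see \cite{GS} for $d=1$ and \cite{CG,DMS} for $d\ge2$. The mass and the energy
$$
\|u(t)\|_{L^2}^2,\qquad \frac12\|\nabla u(t)\|_{L^2}^2+\frac14\int|x|^b|u(t)|^4\,dx
$$
are conserved. Hence there is a unique global solution $u\in(C\cap L^\infty)(\R;H^1)$.

At the lower end of our range, $b=d-2$, the equation is mass-critical. For $d=2$ this is the cubic NLS, whose radial solutions scatter by \cite{KTV}. At the upper end, $b=d-1$, the nonlinearity becomes long-range, and scattering fails by the mechanism of \cite{Ba}; see \cite{Cho,CL}, and \cite{XC} for $L^2$ data on the line. Cho and Lee \cite{CL} considered a class of planar cubic-quintic equations containing \eqref{eq}, in an unweighted space whose radial part is $H^1_{rad}$. They stated small data scattering for $b<\frac13$, treated non-scattering for $b\ge1$, and asked what happens for $\frac13\le b<1$. The corresponding question for $d=3$ was raised in \cite{Cho}.

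These are large data questions in disguise. The scaling $u\mapsto\lambda^{1+b/2}u(\lambda^2t,\lambda x)$ preserves \eqref{eq} and, when $b>d-2$, sends the $H^1$ norm to zero as $\lambda\to0$. So small $H^1$ data scatter only if all $H^1$ data do. This is the basic difficulty of mass-subcritical scattering, and the known large data results need further hypotheses. For the power NLS, Tsutsumi and Yajima \cite{TY} proved $L^2$ scattering when $x\varphi\in L^2$. The convergence was improved to $H^1$ in \cite{BGTV}, and inhomogeneous equations were treated in \cite{AIMMU}. Shen and Wu \cite{SW} lowered the weight to $|x|^s$ for certain $s<1$. For large data without weights there are results for random data \cite{BT,SW}, and results which assume an a priori bound on a critical norm \cite{KMMV}. Lee \cite{Lee} showed that the scattering map has limited regularity in the $L^2$ topology.

Our main result needs no such hypothesis.

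\begin{thm}\label{main}
Let $d\ge1$ and $d-2<b<d-1$. Let $\varphi\in H^1(\R^d)$, and assume that $\varphi$ is radial if $d\ge2$. Then there exist $\varphi_\pm\in H^1$ such that the solution of \eqref{eq} satisfies
$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}\varphi_\pm\|_{H^s}=0\qquad\text{for all }0\le s<1.
$$
\end{thm}

For $d=2$ the range is $0<b<1$. Thus, for radial data and the defocusing cubic equation, $L^2$ scattering holds on the whole interval left open in \cite{CL}, and for data of any size. For $d=1$ no symmetry is needed. To our knowledge this is the first scattering theorem for all finite energy data of a scale invariant mass-subcritical NLS. We do not claim convergence at the endpoint $s=1$.

\begin{rem}
The defocusing sign is necessary even for small data. For $d=2$ and $0<b<1$ the equation $-\Delta Q+Q=|x|^bQ^3$ has a positive solution in $H^1_{rad}$ \cite[Theorem 2.1]{DMS}. By scaling, the focusing equation has standing waves which are arbitrarily small in $H^1_{rad}$. Hence \cite[Theorem 1.2]{CL}, which allows either sign, needs an additional low frequency hypothesis when $b>0$. We do not use that theorem.
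\end{rem}

We now describe the proof. In the radial variable, \eqref{eq} is a one-dimensional cubic NLS with coupling $x^{-\gamma}$, where $\gamma=d-1-b\in(0,1)$. With constant coupling it would be integrable \cite{ZS}. We use the associated Riccati equation as a nonlinear frequency cutoff. It produces truncated mass and momentum densities which are conserved, at every amplitude, up to errors caused by the variation of the coefficients. Two scenarios must be excluded.

First, mass could concentrate on a null set of nonzero velocities. In pseudo-conformal variables the coupling grows like $G=t^{1-\gamma}$. If $x\varphi\in L^2$, the pseudo-conformal law says that frequencies grow at most like $\sqrt G$, and this prevents concentration. For our data that law is unavailable. Proposition \ref{mono} gives the same rate, with the sharp exponent $\frac12$, for the mean of the \emph{logarithm} of the frequency. This weaker quantity can be handled with the mass alone.

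Second, mass could remain at velocity zero, pushed back by faster waves of small mass. The usual Morawetz estimate does not exclude this, since fast waves dominate the momentum. In Proposition \ref{mor} we prove a Morawetz estimate in which a fast wave is counted only by its mass. Its errors are absorbed by an interaction estimate for the truncated densities.

Several of the tools have precedents. Conservation laws generated by the transmission coefficient were developed in \cite{KVZ,KT}, and their local versions give local smoothing for the integrable NLS \cite{HKV}. Small perturbations of that equation, with weighted data, were studied in \cite{DZ}. Interaction estimates go back to \cite{CKSTT}; see \cite{PV,IT} for one-dimensional and frequency localized forms. Section 3 was suggested by the sum rules of Harrell and Stubbe \cite{HS}, which Stubbe \cite{St} used to prove monotonicity of eigenvalue moments of Schr\"odinger operators.

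The method depends on the cubic power and on the reduction to one variable. Non-radial data in $d\ge2$, and an added quintic term, are not treated here.

Section 2 contains the reduction to the half-line and the properties of the Riccati equation. The monotonicity inequality is proved in Section 3 and applied to nonzero velocities in Section 4. Section 5 gives the Morawetz estimate. In Section 6 we exclude mass at velocity zero and finish the proof.\\

\noindent\textbf{Notations.}

\noindent$\bullet$ We put $\gamma=d-1-b$ and $\beta=1-\gamma$. Both lie in $(0,1)$. For $x>0$,
$$
g=x^{-\gamma},\qquad \mu=\frac\gamma x,\qquad V=\frac{b(b+4-2d)}{4x^2}.
$$
A prime denotes the derivative in the space variable.

\noindent$\bullet$ For a weight $B\ge0$ we write $\|f\|_{L^p(B)}^p=\int B|f|^p$.

\noindent$\bullet$ Averages and maximal functions:
$$
J_\ka f(x)=2\ka\int_0^\infty e^{-2\ka y}f(x+y)\,dy,\qquad \cM_\ka f(x)=\sup_{l>0}\frac1l\int_0^le^{-\ka y}|f(x+y)|\,dy.
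$$

\noindent$\bullet$ Implicit constants may depend on $d$, $b$ and $\|\varphi\|_{H^1}$.

\section{Preliminary lemmas}

\subsection{Reduction to the half-line}
By time reversal we consider only $t\to+\infty$. Let $x>0$ be the radial variable, and define $w$ and $v$ by
$$
w(t,x)=2^{-\frac12}x^{\frac{d-1}2}u(t,x)=t^{-\frac12}e^{\frac{ix^2}{4t}}\,\overline{v(s,y)},\qquad s=\frac1t,\quad y=\frac xt.
$$
If $d=1$ there are two such functions, one for each half-line. In that case each estimate below is proved for both and the results are added. We do not mention this again.

The function $w(t)$ is bounded in $L^2(0,\infty)$, in $H^1(1,\infty)$ and, by the radial Sobolev inequality, in $L^\infty$. The norm $\|v(s)\|_{L^2}=\|w(t)\|_{L^2}$ is constant. Recall that $e^{it\Delta}f=(4\pi it)^{-d/2}e^{i|x|^2/4t}\widehat f(x/2t)+o(1)$ in $L^2$. By this formula, the $H^1$ bound and interpolation, Theorem \ref{main} reduces to the claim that
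\begin{equation}\label{goal}
v(s)\ \text{converges in }L^2(0,\infty)\text{ as }s\to0.
\end{equation}

We have $iw_t+w''-\frac{(d-1)(d-3)}{4x^2}w=2g|w|^2w$. The function $v$ solves the same equation in $(s,y)$, with the right side multiplied by $G=s^{-\beta}$. Consequently the equation
\begin{equation}\label{q}
q_t=i(q''+\mu q'+Vq-2|q|^2q)+\Lambda q
\end{equation}
holds in the following two cases:
\begin{itemize}
\item[(I)] $q=\sqrt g\,w$ in the variables $(t,x)$, with $\Lambda=0$;
\item[(II)] $q=\sqrt{Gg}\,v$ in the variables $(s,y)$, with $\Lambda=-\beta/(2s)$.
\end{itemize}

The first lemma uses Nakanishi's Morawetz weight \cite{Na}.

\begin{lem}\label{prop}
Let $P(t)=\|\langle x/t\rangle^{-3/2}(\partial_x-\frac{ix}{2t})w(t)\|_{L^2(x>\sqrt t)}$. For $X,Y\ge1$,
$$
\int_1^\infty P^2\,\frac{dt}t<\infty,\qquad \lim_{T\to\infty}\frac1T\int_0^T\!\!\int_0^X|w|^2=0,\qquad \limsup_{t\to\infty}\int_{Yt}^\infty|w|^2\lesssim\frac1Y.
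$$
\end{lem}

\begin{proof}
With $\Phi=(t^2+|x|^2)^{1/2}$, the virial identity on $\R^d$ reads
\begin{multline*}
\frac d{dt}\int\big(\Phi_t|u|^2+2\nabla\Phi\cdot\im(\bar u\nabla u)\big)\\
=\int\frac{4t^2}{\Phi^3}\Big|\nabla u-\frac{ix}{2t}u\Big|^2+\Big(\frac{t^2}{\Phi^3}+\frac\gamma\Phi\Big)|x|^b|u|^4-(\Delta^2\Phi)|u|^2.
\end{multline*}
The differentiated quantity is bounded and $|\Delta^2\Phi|\lesssim t^{-3}$. This gives the first claim, since $\|w/x\|^2_{L^2(x>\sqrt t)}\lesssim1/t$. It also gives $\int_1^\infty(\int_0^X|w|^2)^2\,dt/t<\infty$, which implies the second. For the third, note that the mass weighted by a smooth cutoff to $x\gtrsim R$ has time derivative $O(1/R)$, and take $R\sim Yt$.
\end{proof}

\subsection{The Riccati equation}
For $q\in L^2(x_0,\infty)$, $x_0\ge-\infty$, and $\re\ka>0$, consider
\begin{equation}\label{ric}
-m'+2\ka m=q-\bar qm^2,\qquad m(+\infty)=0.
\end{equation}
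We associate with it the quantities
$$
\Om=\frac1{1-|m|^2},\quad h=\Om|m|^2=\Om-1,\quad \ell=\tfrac12\log\Om,\quad \varrho=\bar qm,\quad j=\im\varrho,
$$
and the linearized operator $\cD=-\partial_x+2(\ka+\varrho)$. We denote by $\cD^{-1}S$ the solution of $\cD e=S$ which vanishes at $+\infty$.

\begin{lem}\label{basic}
Equation \eqref{ric} has a unique solution $m\in H^1(x_0,\infty)$. It satisfies $|m|<1$, is holomorphic in $\ka$, and depends smoothly on $q\in L^2$. With $k=\re\ka$,
\begin{equation}\label{b1}
\re\varrho=2kh-\ell',\qquad h(x)\le\frac1{4k}\int_x^\infty|q|^2,\qquad k\Om|m|\le\cM_kq.
\end{equation}
\end{lem}

\begin{proof}
Near $+\infty$ the norm of $q$ is small, and a contraction argument gives a unique small solution. As long as $|m|<1$ we have
$$
(|m|^2)'=4k|m|^2-2(1-|m|^2)\re\varrho,
$$
which is the first identity. It follows that $-h'\le2\Om|m||q|-4k\Om^2|m|^2\le|q|^2/4k$. This proves the second bound, and the solution extends to $(x_0,\infty)$.

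Next, $f=2\operatorname{artanh}|m|$ satisfies $\sinh f=2\Om|m|$ and $f'\ge2k\sinh f-2|q|$. Put $\tilde f(l)=e^{-kl}f(x+l)$. Using $f\le\sinh f$ and the convexity of $\sinh$, we get
$$
\tilde f(l)-\tilde f(0)\ge k\int_0^l\sinh\tilde f-2l\cM_kq(x).
$$
If $k\sinh f(x)>2\cM_kq(x)$, a continuity argument gives $\tilde f(l)>\tilde f(0)$ for all $l>0$. This is impossible since $\tilde f\to0$. The third bound follows, and hence $m\in H^1$. The dependence on $\ka$ and $q$ follows from the implicit function theorem, since $\cD:H^1\to L^2$ is invertible.
\end{proof}

From now on $\ka>0$ unless stated otherwise. Put
$$
z=2\ka\Om m,\qquad n=q-z,\qquad \sigma=|n|+2\ka h,\qquad U=\cM_\ka q.
$$
One should think of $z$ and $n$ as the parts of $q$ below and above the frequency $\ka$. Substituting $q=z+n$, we find
\begin{equation}\label{alg}
\begin{gathered}
m'=-n+\bar nm^2,\qquad \varrho-2\ka h=\bar nm=-\ell'+ij,\qquad |q-2\ka m|\le\sigma,\\
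|q|^2=4\ka^2h+|n|^2+4\ka^2h^2-2\ka h'.
\end{gathered}
\end{equation}
By \eqref{b1} we have almost everywhere
\begin{equation}\label{U}
|q|+|z|+\sigma\lesssim U,\qquad \ka^2h\le\ka^2\Om h\le U^2.
\end{equation}
If $e^{\ka x}B$ is nondecreasing, then $B^{1/p}\cM_\ka f\le\cM_0(B^{1/p}f)$. So the maximal theorem gives
\begin{equation}\label{max}
\|\cM_\ka f\|_{L^p(B)}\lesssim_p\|f\|_{L^p(B)},\qquad 1<p<\infty.
\end{equation}

By \eqref{b1}, the kernel of $\cD^{-1}$ has modulus $\frac{\Om(y)}{\Om(x)}\exp(-2\ka\int_x^{y}(1+2h))$ for $y>x$. Therefore
\begin{equation}\label{K1}
\Om|\cD^{-1}S|\le\cK(\Om|S|),\qquad \cK f(x):=\int_x^\infty e^{-2\ka\int_x^{y}\Om}f(y)\,dy.
\end{equation}
For nondecreasing $B$, $f\ge0$ and $p\ge1$, Young's inequality and Fubini's theorem give
\begin{equation}\label{K2}
2\ka\|\cK f\|_{L^p(B)}\le\|f\|_{L^p(B)},\qquad 2\ka\int B\,\Om\,\cK f\le\int Bf.
\end{equation}

A dot will denote the derivative at $\ep=0$ along $q\mapsto(1+\ep)q$. Differentiating \eqref{ric}, we obtain
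$$
\dot m=m+e^\sharp,\qquad e^\sharp=-2\cD^{-1}(\bar qm^2),\qquad 2h-\dot h=-2h^2-2\Om^2\re(\bar me^\sharp).
$$
Since $\Om|e^\sharp|\le2\cK(h|q|)$, the bounds \eqref{U}--\eqref{K2} yield, for nondecreasing $B$,
\begin{equation}\label{dot}
\ka^2\!\int B\Om^2|e^\sharp|\lesssim\int B|q|^2,\qquad \ka^2\!\int B|2h-\dot h|\lesssim\Big(\sup_{\operatorname{supp}B}h\Big)\int B|q|^2.
\end{equation}

If $q=\sqrt g\,f$ and $\eta=m/\sqrt g$, then $(2\ka-\partial_x)\eta=f-\bar fm^2-\frac\mu2\eta$. Thus
\begin{equation}\label{lin}
\|2\ka m/\sqrt g-J_\ka f\|_{L^2(X,\infty)}\lesssim\Big(\sup_{x>X}h+\frac1{\ka X}\Big)\|f\|_{L^2}.
\end{equation}

\begin{lem}\label{herg}
Let $q=\sqrt g\,w$, and let $a\ge0$ be bounded, nondecreasing and zero near the origin. There is a positive measure $\nu$ on $\R$, of total mass $\int a|w|^2$, such that
$$
\int\frac{a\varrho}g\,dx=\int\frac{d\nu(\xi)}{2\ka-i\xi}.
$$
In particular $\int_0^\infty\big|\int aj/g\,dx\big|\,d\ka\le\frac\pi4\int a|w|^2$.
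\end{lem}

\begin{proof}
By Lemma \ref{basic} the left side is holomorphic in $\re\ka>0$, and
$$
\re\int_x^\infty\varrho=2\re\ka\int_x^\infty h+\ell(x)\ge0.
$$
Since $a/g$ is nondecreasing, the left side has nonnegative real part. By \eqref{lin}, its product with $2\ka$ tends to $\int a|w|^2$ as $\ka\to+\infty$. The Herglotz representation theorem gives $\nu$.
\end{proof}

\subsection{Approximate conservation laws}
Define
\begin{align*}
\Gamma&=-i\big[q'+(2\ka+\mu)q-(4\ka^2+2\ka\mu+V-2|q|^2)m+(\bar q'+(\mu-2\ka)\bar q)m^2\big],\\
S&=4i\mu\varrho(q-\ka m)-i\mu'(q-2\ka m+\bar qm^2)+iV'm,\qquad e=\cD^{-1}S,\\
F&=(2-|m|^2)|n|^2+2j^2+4\ka^2h^2.
\end{align*}
Since $|j|\le|m||n|$ and $h(2-|m|^2)\ge2|m|^2$, we have
\begin{equation}\label{pos}
F\ge|n|^2+4\ka^2h^2\ge\tfrac12\sigma^2,\qquad hF-2\Om j^2\ge4\ka^2h^3.
\end{equation}

\begin{lem}\label{cons}
In cases {\rm(I)} and {\rm(II)} we have, in the sense of distributions,
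\begin{align}
m_t&=\Gamma+e+\Lambda\dot m,\label{mt}\\
(h/g)_t+(2\Om j/g)'&=E_h+\Lambda\dot h/g,& E_h&:=2\Om^2\re(\bar me)/g.\label{ht}
\end{align}
In case {\rm(I)} we also have
\begin{equation}\label{jt}
(j/g)_t+\big((F-\ell'')/g\big)'=E_j,\qquad E_j:=\im(\bar qe-i\mu\varrho^2)/g.
\end{equation}
\end{lem}

\begin{proof}
We first compute as if $q$ were regular and zero for large $x$. Write \eqref{q} as $q_t=H+\Lambda q$, and write $\Gamma=\Gamma_0+\Gamma_1m+\Gamma_2m^2$. By \eqref{ric},
$$
\cD\Gamma=(-\Gamma_0'+2\ka\Gamma_0+q\Gamma_1)+(-\Gamma_1'+2\bar q\Gamma_0+2q\Gamma_2)m+(-\Gamma_2'-2\ka\Gamma_2+\bar q\Gamma_1)m^2.
$$
The three brackets equal
$$
H+i\mu'q,\qquad -4i\mu|q|^2-2i\ka\mu'-iV',\qquad -\bar H+i\mu'\bar q+4i\ka\mu\bar q.
$$
Thus $\cD\Gamma=H-\bar Hm^2-S$. Since $\cD m_t=q_t-\bar q_tm^2$ and $\cD\dot m=q-\bar qm^2$, we get \eqref{mt}.

Next, \eqref{ric} gives $\bar q'm=\varrho'+|q|^2-2\ka\varrho-\varrho^2$. Using this and \eqref{b1},
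$$
2\Om^2\re(\bar m\Gamma)=-2\Om\big(\im(\bar q'm)+\mu j\big)-4\ka\Om(1+2h)j=-(2\Om j)'-2\mu\Om j.
$$
This proves \eqref{ht}, because $h_t=2\Om^2\re(\bar mm_t)$ and $(1/g)'=\mu/g$.

Finally let
$$
\mathcal F=|q|^2+(\bar q'-2\ka\bar q)m=2|q|^2-4\ka\varrho-\varrho^2+\varrho'.
$$
Then $\mathcal F'=\bar qq'+\bar q''m+2\ka|q|^2-4\ka^2\varrho+(\bar q'-2\ka\bar q)\bar qm^2$. For $\Lambda=0$, equations \eqref{q} and \eqref{mt} now give
$$
\varrho_t+i(\mathcal F'+\mu\mathcal F)=\bar qe-i\mu\varrho^2.
$$
By \eqref{alg} and $h'=2\Om\ell'$ we have $\re\mathcal F=F-\ell''$. Taking imaginary parts gives \eqref{jt}.

To justify the computation, cut $q$ off at large $x$ and then mollify it in time. On $x>x_0>0$ the result lies in $C^1_tH^1\cap C_tH^2$. It solves \eqref{q} with an error $f$ which can be made arbitrarily small in $L^2$, locally uniformly in time. Here we use that $q$ is continuous in time with values in $L^2\cap L^\infty$, and $q'/x$ with values in $L^2$. The error adds $f-\bar fm^2$ to $S$ and $\bar fm$ to $\varrho_t$, so it disappears in the limit.
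\end{proof}

\section{A monotonicity inequality}

For $q\in L^2(\R)$ let
$$
\mathfrak a(\ka)=\int_\R\bar qm\,dx,\qquad \alpha=\re\mathfrak a=2\ka\int_\R h\,dx.
$$
Up to sign, $\mathfrak a$ is the logarithm of the transmission coefficient. By \eqref{ric} and \eqref{b1}, $2\ka\alpha\to\|q\|_{L^2}^2$ as $\ka\to\infty$, and $2\ka\alpha$ measures the mass below the frequency $\ka$. The next result limits the transfer of mass to high frequencies when the amplitude of $q$ increases. The exact constant $\frac12$ is essential for us.

\begin{prop}\label{mono}
For every $q\in L^2(\R)$ and $\ka_1>0$,
$$
\int_{\ka_1}^\infty(2\alpha-\dot\alpha)\,d\ka\le\frac12\Big(\|q\|_{L^2}^2-2\ka_1\alpha(\ka_1)\Big).
$$
\end{prop}

\begin{proof}
By \eqref{b1} and \eqref{dot}, $|2\alpha-\dot\alpha|\lesssim\ka^{-2}\|q\|_{L^2}^4$. So we may assume that $q\in C_c^\infty$. The claim is equivalent to
\begin{equation}\label{claim}
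\re\int_{\ka_1}^\infty(\dot{\mathfrak a}+\ka\partial_\ka\mathfrak a-\mathfrak a)\,d\ka\ge0.
\end{equation}

\emph{Step 1. A determinant.} For large $k_1,k_2$ put $\mathsf A=(k_1-\partial)^{-1}q$ and $\mathsf B=(k_2+\partial)^{-1}\bar q$. These operators have small Hilbert--Schmidt norms. We recall why
\begin{equation}\label{det}
\log\det(1+\mathsf{AB})=\mathfrak a(\ka),\qquad 2\ka=k_1+k_2
\end{equation}
(compare \cite{KVZ,HKV}). We have
$$
\tr(\mathsf{AB})^N=\int\prod_{i=1}^N\bar q(x_i)q(y_i)e^{-2\ka(y_i-x_i)}
$$
over the region $x_i<y_i>x_{i+1}$, where $x_{N+1}=x_1$. By cyclic symmetry, $\frac1N\tr(\mathsf{AB})^N$ is the integral over the part where $x_1$ is the smallest variable. Write it as $\int\bar q(x_1)m_N(x_1)\,dx_1$. Differentiating in $x_1$, we get
$$
(2\ka-\partial)m_1=q,\qquad (2\ka-\partial)m_N=\bar q\sum_{i=1}^{N-1}m_im_{N-i}\quad(N\ge2).
$$
So $\sum(-1)^{N-1}m_N$ solves \eqref{ric}, and \eqref{det} follows.

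\emph{Step 2. Two trace formulas.} Consider the self-adjoint operators $L_\pm=L_0\pm Q$, where
$$
L_0=\begin{pmatrix}i\partial&0\\0&-i\partial\end{pmatrix},\qquad Q=\begin{pmatrix}0&-iq\\i\bar q&0\end{pmatrix},
$$
and let $R_\pm=(L_\pm-i\ka)^{-1}$. We claim that
\begin{equation}\label{traces}
\dot{\mathfrak a}=-\tr(R_+QR_-Q),\qquad \partial_\ka^2\mathfrak a=2\tr(R_+^2QR_-^2Q).
\end{equation}
By analyticity it suffices to take $\ka$ large. With $k_1=k_2=\ka$, the operator $\mathsf C=(L_0-i\ka)^{-1}Q$ is off-diagonal, with entries $\mathsf A$ and $-\mathsf B$, and $R_\pm Q=(1\pm\mathsf C)^{-1}\mathsf C$. Hence
$$
-\tr(R_+QR_-Q)=2\tr\big[\mathsf{AB}(1+\mathsf{AB})^{-1}\big]=\dot{\mathfrak a}.
$$
For the second formula let $T=\big(iL_++\operatorname{diag}(k_1,k_2)\big)^{-1}$. Its upper left entry is $T_{11}=(1+\mathsf{AB})^{-1}(k_1-\partial)^{-1}$, and its off-diagonal entries are Hilbert--Schmidt. Differentiating \eqref{det} in $k_1$ and then in $k_2$ gives
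$$
\tfrac12\partial_\ka\mathfrak a=\tr\big[T_{11}-(k_1-\partial)^{-1}\big],\qquad \tfrac14\partial_\ka^2\mathfrak a=-\tr(T_{12}T_{21}).
$$
For $k_1=k_2=\ka$ we have $R_+=iT$, and $R_-$ is obtained from $R_+$ by changing the signs of the off-diagonal entries. Thus $\partial_\ka^2\mathfrak a=\frac12\tr(R_+-R_-)^2$. Since $R_+-R_-=-2R_+QR_-=-2R_-QR_+$, this proves \eqref{traces}.

\emph{Step 3. Positivity.} By the spectral theorem there is a positive measure $\Pi$ on $\R^2$ with
$$
\tr\big[f_+(L_+)Qf_-(L_-)Q\big]=\int f_+(\lambda_+)f_-(\lambda_-)\,d\Pi\qquad\text{for }f_\pm=O(\langle\lambda\rangle^{-1}).
$$
Put $\xi=\frac12(\lambda_++\lambda_-)$ and $\delta=\frac12(\lambda_+-\lambda_-)$. Both $Q$ and $L_+Q+QL_-=L_0Q+QL_0$ are multiplication operators with $C_c^\infty$ entries. Their products with $R_\pm$ are therefore Hilbert--Schmidt, which means that
\begin{equation}\label{fub}
\int(1+\xi^2)\big(\langle\lambda_+\rangle^{-2}+\langle\lambda_-\rangle^{-2}\big)\,d\Pi<\infty.
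\end{equation}
Let $Z(k)=-(\lambda_+-ik)(\lambda_--ik)=(k+i\xi)^2+\delta^2$. Then \eqref{traces} reads
$$
\dot{\mathfrak a}=\int Z(\ka)^{-1}d\Pi,\qquad \partial_\ka^2\mathfrak a=2\int Z(\ka)^{-2}d\Pi.
$$
We have $\mathfrak a-\ka\partial_\ka\mathfrak a=\int_\ka^\infty k\,\partial_k^2\mathfrak a\,dk$ and $Z(\ka)^{-1}=\int_\ka^\infty2(k+i\xi)Z(k)^{-2}dk$. Therefore
$$
\int_{\ka_1}^\infty(\dot{\mathfrak a}+\ka\partial_\ka\mathfrak a-\mathfrak a)\,d\ka=\int2i\xi\int_{\ka_1}^\infty\frac{k-\ka_1}{Z(k)^2}\,dk\,d\Pi.
$$
Fubini's theorem applies by \eqref{fub}, since $\int_{\ka_1}^\infty k|Z|^{-2}dk\le(\ka_1^2+\min\lambda_\pm^2)^{-1}$. With $\zeta=\ka_1+i\xi$ we have
$$
\int_{\ka_1}^\infty\frac{k-\ka_1}{Z(k)^2}\,dk=\frac12\int_0^1\frac{c^2\,dc}{\zeta^2+c^2\delta^2},
$$
as one sees by expanding in $\delta^2/\zeta^2$ and continuing analytically to $\re\zeta>0$. Hence the left side of \eqref{claim} equals
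$$
\int\!\!\int_0^1\frac{2\ka_1\xi^2c^2}{|\zeta^2+c^2\delta^2|^2}\,dc\,d\Pi,
$$
which is nonnegative.
\end{proof}

\section{Scattering at nonzero velocity}

\begin{prop}\label{far}
There exists $v_+\in L^2(0,\infty)$ such that $v(s)\rightharpoonup v_+$ as $s\to0$. Moreover, there are times $t_k\to\infty$ such that $P(t_k)\to0$ and $v(1/t_k)\to v_+$ in $L^2(\delta,\infty)$ for every $\delta>0$.
\end{prop}

In this section we are in case (II), with $s\le1$ and $\ka\ge1$. We fix a small $\delta>0$, work on $y>\delta$, and let the constants depend on $\delta$. From \eqref{b1}, \eqref{U} and \eqref{max},
\begin{equation}\label{crude}
\int_\delta^\infty\frac{U^2}g\lesssim G,\qquad h\lesssim\frac G\ka,\qquad \Om|S|\lesssim\Big(1+\frac G\ka\Big)U^2+U.
\end{equation}
We write $v_\ka=2\ka m/\sqrt{Gg}$ for the low frequency part of $v$.

\subsection{Weak convergence}

\begin{lem}\label{weak}
If $\psi\in H^1$ is supported in $[\delta,2/\delta]$ and $0<s_1<s\le1$, then
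$$
\Big|\int(v(s)-v(s_1))\psi\Big|\lesssim s^{\frac\gamma4}\big(s^{\frac\beta2}\|\psi'\|_{L^2}+\|\psi\|_{L^\infty}\big).
$$
\end{lem}

\begin{proof}
By dyadic summation we may assume $s_1\ge s/2$. On $[s_1,s]$ we use the fixed value $\ka=s^{-\beta/2-\gamma/4}$, so that $\sqrt G/\ka\sim s^{\gamma/4}$ and $s\ka^2=s^{\gamma/2}$. Since $q-2\ka m=-m'+\bar qm^2$, an integration by parts gives
$$
\Big|\int(v-v_\ka)\psi\Big|\lesssim\frac1\ka\|\psi'\|_{L^2}+\frac{\sqrt G}\ka\|\psi\|_{L^\infty}.
$$
By \eqref{mt},
$$
\partial_sv_\ka=\frac{2\ka}{\sqrt{Gg}}\Big(\Gamma+e-\frac\beta{2s}e^\sharp\Big).
$$
We integrate by parts in the terms of $\Gamma$ containing $q'$ or $\bar q'$, and use $|m'|\lesssim U$. This gives
$$
\Big|\int\Gamma\psi/\sqrt g\Big|\lesssim\sqrt G\,\|\psi'\|_{L^2}+\ka\sqrt G\,\|\psi\|_{L^\infty}.
$$
On $[\delta,2/\delta]$, the bounds \eqref{K1}--\eqref{dot} and \eqref{crude} give $\|e\|_{L^1}\lesssim G\lesssim\ka\sqrt G$ and $\|e^\sharp\|_{L^1}\lesssim G/\ka^2$. So the variation of $\int v_\ka\psi$ over $[s_1,s]$ is bounded by a constant times
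$$
s\ka\|\psi'\|_{L^2}+(s\ka^2+\sqrt G/\ka)\|\psi\|_{L^\infty}.
$$
The lemma follows from the choice of $\ka$.
\end{proof}

Since $\delta$ is arbitrary and $v$ is bounded in $L^2$, the weak limit $v_+$ exists.

\subsection{Strong convergence along a sequence}
Let $a$ be smooth and nondecreasing, with $a=0$ on $(0,\delta]$ and $a=1$ on $[2\delta,\infty)$. Put $B=a/g$ and
$$
M(s)=\int a|v|^2,\qquad A(s,\ka)=\frac{4\ka^2}G\int Bh,\qquad D=M-A.
$$
We regard $A$ and $D$ as the mass below and above the frequency $\ka$. By \eqref{alg} and $B'\ge0$,
\begin{equation}\label{D}
D\ge\frac1G\int B(|n|^2+4\ka^2h^2)\ge\frac12\int a|v-v_\ka|^2.
\end{equation}

Let $\tau=\log(1/s)$ and $\dot A=4\ka^2G^{-1}\int B\dot h$. We claim that
\begin{equation}\label{At}
\partial_\tau A=-\beta\big(A-\tfrac12\dot A\big)+O\big(s(\ka+G)\big).
\end{equation}
This follows from \eqref{ht}. Indeed, $\Om|j|\lesssim U^2/\ka$, so the flux term satisfies $\int a'\Om|j|/g\lesssim G/\ka$. For the error term, \eqref{K1}, \eqref{K2} and \eqref{crude} give
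$$
\int a|E_h|\lesssim\Big(1+\frac G\ka\Big)\int B\,\Om\,\cK(U^2)+\frac1\ka\int BU\,\cK U\lesssim\frac G\ka\Big(1+\frac G\ka\Big).
$$

Fix $\ep\in(0,1)$, and for small $s$ set
$$
\beta_1=\frac\beta2+\frac\gamma8,\qquad\ka_1=s^{-\beta_1},\qquad\ka_2=\frac\ep s.
$$
We apply Proposition \ref{mono} to $q1_{(y,\infty)}$, for which $\alpha=2\ka\int_y^\infty h+\ell(y)$. We then multiply by $B'(y)/G$ and integrate in $y$. Since $|2\ell-\dot\ell|\lesssim h+\Om|e^\sharp|$, we have $\int B'|2\ell-\dot\ell|\lesssim G/\ka^2$ by \eqref{dot}. Also $|A-\frac12\dot A|\lesssim G/\ka$ by \eqref{dot}, which controls the range $\ka>\ka_2$. The result is
\begin{equation}\label{HSw}
\int_{\ka_1}^{\ka_2}\big(A-\tfrac12\dot A\big)\frac{d\ka}\ka\le\frac12D(s,\ka_1)+\frac C{\ka_1}+\frac{CG}{\ka_2}.
\end{equation}
The last two terms tend to zero as $s\to0$.

Write $D_i=D(s,\ka_i(s))$ and $\mathcal L=\int_{\ka_1}^{\ka_2}A\,d\ka/\ka$. Then \eqref{At} and \eqref{HSw} give
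\begin{equation}\label{L}
\begin{aligned}
\frac{d\mathcal L}{d\tau}&\ge(M-D_2)-\beta_1(M-D_1)-\frac\beta2D_1-C\ep-o(1)\\
&=(1-\beta_1)M+\frac\gamma8D_1-D_2-C\ep-o(1).
\end{aligned}
\end{equation}
On the other hand, $0\le A\le M$ gives $0\le\mathcal L\le(1-\beta_1)\tau M$.

The term $D_2$ is small on average. Since $G/\ka_2\to0$, \eqref{lin} gives $A(s,\ka_2)=\int a|J_{\ka_2}v|^2+o(1)$. Splitting $v$ smoothly at $y\sim Y$ and using Lemma \ref{prop}, we obtain for every $Y\ge1$
$$
D_2\lesssim\|v-J_{\ka_2}v\|_{L^2(\delta,\infty)}+o(1)\lesssim C_Y\ep^{-1}P(1/s)+Y^{-\frac12}+o(1).
$$
As $\int P^2d\tau<\infty$, the Ces\`aro means of $D_2$ in $\tau$ tend to zero.

Choose $\tau_k\to\infty$ along which $M$ tends to its lower limit. Integrate \eqref{L} up to $\tau_k$ and divide by $\tau_k$. The mean of $M$ is at least $\liminf M-o(1)$, so the upper bound on $\mathcal L$ gives
$$
\limsup_{k\to\infty}\frac1{\tau_k}\int_0^{\tau_k}D_1\,d\tau\lesssim\ep.
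$$
Since $\ep$ is arbitrary and $\int P^2d\tau<\infty$, there is a sequence $s_k\to0$ along which $D_1+P(1/s)\to0$.

Let $\chi\in C_c^\infty(2\delta,2/\delta)$ be real and equal to $1$ on $[3\delta,1/\delta]$. Put $\psi_k=\chi^2\overline{v_{\ka_1}(s_k)}$. By \eqref{D}, $\psi_k-\chi^2\overline{v(s_k)}\to0$ in $L^2$. Since $|m|<1$ and $|m'|\lesssim U$,
$$
s_k^{\beta/2}\|\psi_k'\|_{L^2}+\|\psi_k\|_{L^\infty}\lesssim s_k^{\beta/2}\ka_1=s_k^{-\gamma/8}.
$$
Lemma \ref{weak} gives $\int(v(s_k)-v_+)\psi_k\to0$. Hence $\|\chi v(s_k)\|_{L^2}\to\|\chi v_+\|_{L^2}$, and $\chi v(s_k)\to\chi v_+$ strongly. A diagonal argument as $\delta\to0$, together with the last bound of Lemma \ref{prop}, completes the proof of Proposition \ref{far}. \qed

\section{A Morawetz estimate at the level of the mass}

From now on we are in case (I). Thus $U\le\sqrt g\,\cM_0w$, and
\begin{equation}\label{mass}
\int U^2/g\lesssim1,\qquad h/g\lesssim1/\ka.
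\end{equation}
Let $K$ and $R$ be large, and let $r(t)\ge R$ be a $C^1$ function. Put
$$
\ka_0=KR^{-\frac{1+\gamma}2},\quad \lambda=\Big(\frac Rx\Big)^\gamma,\quad \theta=\Big(1-\frac{r^2}{x^2}\Big)_+,\quad a=\Big(1-\frac\lambda2\Big)\theta^4,\quad \omega=\frac{a\mu}g.
$$
The number $R^{-(1+\gamma)/2}$ is the speed of sound for a unit mass spread over $x\sim R$. Direct computation gives
\begin{equation}\label{a}
\theta^3\Big(\frac\lambda x+\frac{r^2}{x^3}\Big)\lesssim a'\lesssim\frac1x,\qquad |a''|\lesssim\frac1{x^2},\qquad a_t^2\lesssim\frac{r_t^2}r\,a'.
\end{equation}
We define the following functions of time:
\begin{gather*}
\cV=\int_{\ka_0}^R\!\int\frac{aj}g\,dx\,d\ka,\qquad \cS=\int_{\ka_0}^R\!\int\frac{a'F}g\,dx\,d\ka,\qquad \cT=\int_{\ka_0}^R\!\int\frac{\theta^4\lambda\ka^4h^3}{g^2}\,dx\,d\ka,\\
\cN=\frac1{\ka_0}\int\omega|q|^4\,dx,\qquad \cE=\frac{\log R}{r^2}+\frac{r_t^2}{\ka_0r}.
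\end{gather*}
By Lemma \ref{herg}, $|\cV|\lesssim1$.

\begin{prop}\label{mor}
There is $K_0$ such that, for $K\ge K_0$, $R\ge R_0(K)$ and $T_1<T_2$,
\begin{align}
\int_{T_1}^{T_2}(\cS+\cT+\cN)\,dt&\le C+C\int_{T_1}^{T_2}\cE\,dt,\label{mor1}\\
\int_{T_1}^{T_2}\cS\,dt&\le2\big(\cV(T_2)-\cV(T_1)\big)+\frac C{K^2}+C\int_{T_1}^{T_2}\cE\,dt.\label{mor2}
\end{align}
The constant $C$ is independent of $K$, $R$, $r$, $T_1$ and $T_2$.
\end{prop}

Throughout the proof $\ka_0\le\ka\le R$, $2\ka_0\le R$ and $x\ge r$. Then $\ka x\ge K$, so \eqref{max} applies to the weight $\omega$. We abbreviate $\|\cdot\|=\|\cdot\|_{L^4(\omega)}$.

\subsection{The error terms}
We show that, for some $c>0$ and all large $K$,
\begin{align}
\int a(|E_j|+\ka|E_h|)&\le\frac{C\|q\|^4}{\ka^2}+\frac C{\ka r^2},\label{err1}\\
\int aE_j&\ge\frac{c\|q\|^4-C\|\sigma\|^4}{\ka^2}-\frac C{\ka r^2}.\label{err2}
\end{align}
Write $e=e_0+e_1$ with $e_0=4i\ka\mu hm$. Using \eqref{alg} and $q-\ka m=n+\ka(1+2h)m$, we find
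$$
\cD e_1=4i\mu(\varrho n+\ka\bar nm^2)+e_0'-i\mu'(q-2\ka m+\bar qm^2)+iV'm.
$$
We have $\Om|m|\le U/\ka$, $\Om\le1+U^2/\ka^2$, $|m'|\le2|n|$ and $|h'|\le2\Om|m||n|$. Therefore
$$
\Om|\cD e_1|\lesssim\frac\mu\ka U^2\Big(|n|+\frac UK\Big)+\frac U{x^2}.
$$
We apply \eqref{K1} and \eqref{K2} to the first term with $p=\frac43$ and the nondecreasing weight $\omega\mu^{-4/3}$, and to the second with $p=2$ and the weight $a/g$. With H\"older's inequality, \eqref{max} and \eqref{mass}, this gives
\begin{equation}\label{e1}
\int\frac ag\,U\,\Om|e_1|\lesssim\frac{\|q\|^3}{\ka^2}\Big(\|n\|+\frac{\|q\|}K\Big)+\frac1{\ka r^2}.
\end{equation}
Since $\bar me_0$ is purely imaginary and $\varrho=2\ka h+\bar nm$,
$$
gE_h=2\Om^2\re(\bar me_1),\qquad gE_j=\mu\big(4\ka^2h^2-\re[(\bar nm)^2]\big)+\im(\bar qe_1).
$$
Here $\ka^2h^2\le U^4/\ka^2$ and $|nm|^2\lesssim U^3|n|/\ka^2$. So \eqref{e1} implies \eqref{err1}. By \eqref{alg},
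\begin{equation}\label{split}
|q|\le\sigma+2\ka\sqrt h,
\end{equation}
and thus $\|q\|^4\lesssim\|\sigma\|^4+\ka^4\int\omega h^2$. Young's inequality now gives \eqref{err2}.

\subsection{Large amplitudes}
We claim that, for fixed $\ep\in(0,1)$ and large $R$,
\begin{equation}\label{sig}
\int_{\ka_0}^R\frac{\|\sigma\|^4}{\ka^2}\,d\ka\lesssim\ep\cS+\frac{\cT}{\ep K^2}.
\end{equation}
Since $\gamma<1$ and $x\ge R$, we have $x^{1+\gamma}\ge K^2\ka_0^{-2}\lambda^{-2}$. Together with \eqref{pos} and \eqref{a}, this gives
\begin{equation}\label{ST}
\cS\gtrsim\int_{\ka_0}^R\!\int\omega\lambda\sigma^2,\qquad \cT\gtrsim K^2\int_{\ka_0}^R\!\int\omega\,\frac{\ka^4h^3}{\lambda\ka_0^2}.
\end{equation}
Let $q_*$ be the restriction of $q$ to the set where $|q|^2>\ep\lambda\ka_0^2$. As $\lambda$ is decreasing, $\sigma\lesssim U\le\sqrt{\ep\lambda}\,\ka_0+\cM_\ka q_*$. Hence
$$
\sigma^4\lesssim\ep\lambda\ka_0^2\sigma^2+(\cM_\ka q_*)^4,
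$$
and the left side of \eqref{sig} is $\lesssim\ep\cS+\|q_*\|^4/\ka_0$.

Fix a point where $q_*\ne0$ and put
$$
\ka_*=\frac{|q|^2}{\ep\lambda\ka_0}=\frac{|w|^2}{\ep\ka_0R^\gamma}.
$$
Since $w$ is bounded, $\ka_0\le\ka_*\le R/2$ for large $R$. For $\ka\in[\ka_*,2\ka_*]$, \eqref{split} gives
$$
\ep\lambda\sigma^2+\frac{\ka^4h^3}{\ep\lambda\ka_0^2}\gtrsim\min\Big(\ep\lambda|q|^2,\frac{|q|^6}{\ep\lambda\ka_0^2\ka_*^2}\Big)=\frac{|q|^4}{\ka_0\ka_*}.
$$
We integrate over these $\ka$ and then against $\omega\,dx$. By \eqref{ST}, $\|q_*\|^4/\ka_0$ is bounded by the right side of \eqref{sig}. This proves the claim.

\subsection{The virial inequality}
By \eqref{jt},
$$
\frac d{dt}\int\frac{aj}g=\int\frac{a'F}g+\int\Big(\frac{a'}g\Big)'\ell'+\int\frac{a_tj}g+\int aE_j.
$$
Recall that $|\ell'|$ and $|j|$ are at most $|m||n|$, and that $|m|\le U/\ka$. By \eqref{mass} and \eqref{a}, the second term is $O(\ka^{-1}r^{-2})$. The third is at most $\frac14\int a'F/g+Cr_t^2/(\ka^2r)$ in absolute value. We integrate in $\ka$ and use \eqref{err2} and \eqref{sig} with a small fixed $\ep$. For some $c>0$ this gives
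\begin{equation}\label{Vt}
\frac{d\cV}{dt}\ge\frac12\cS+c\,\cN-\frac C{K^2}\cT-C\cE.
\end{equation}

\subsection{The interaction inequality}
It remains to control $\cT$. For $0<y<x$ put
$$
k(x,y)=\theta(y)^4\,\frac yx\,\lambda(x),\qquad W(x)=\ka^2\int_0^xk(x,y)\,\frac hg(y)\,dy,
$$
and let
$$
\mathcal I=\int_{\ka_0}^R\!\int\frac{Wj}g\,dx\,d\ka.
$$
As a function of $x$, $k(x,y)1_{x>y}$ is the difference of two nondecreasing functions which take values in $[0,1]$ and vanish for $x<y$. Moreover $\ka^2h/g\le(\cM_0w)^2$ for every $\ka$. So Lemma \ref{herg} gives $|\mathcal I|\lesssim1$.

By \eqref{mass} and \eqref{a},
\begin{gather*}
0\le W\lesssim\theta^4\lambda,\qquad W'=\ka^2\theta^4\lambda\frac hg-\frac{1+\gamma}xW,\\
|k_y|\lesssim\min\big(a'(x),a'(y)\big),\qquad |k_t|\lesssim|r_t|\,a'(x).
\end{gather*}
From \eqref{ht} and \eqref{jt} we obtain $\frac d{dt}\int Wj/g=I_1+\dots+I_5$, where
\begin{align*}
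I_1&=\ka^2\int\frac{\theta^4\lambda}{g^2}(hF-2\Om j^2),\\
I_2&=-(1+\gamma)\int\frac{WF}{xg}+2\ka^2\iint_{y<x}k_y\,\frac{\Om j}g(y)\,\frac jg(x),\\
I_3&=\ka^2\iint_{y<x}k_t\,\frac hg(y)\,\frac jg(x),\\
I_4&=\int WE_j+\ka^2\iint_{y<x}k\,E_h(y)\,\frac jg(x),\\
I_5&=\int\Big(\frac{W'}g\Big)'\ell'.
\end{align*}
By \eqref{pos}, $\int_{\ka_0}^RI_1\,d\ka\ge4\cT$. Since $\ka\Om|j|\le U|n|$, the Cauchy--Schwarz inequality and \eqref{mass} give
\begin{align*}
|I_2|&\lesssim\int\frac{a'F}g+\Big(\int\sqrt{a'}\,\frac{U|n|}g\Big)^2\lesssim\int\frac{a'F}g,\\
|I_3|&\lesssim|r_t|\int\frac{a'|j|}g\lesssim\int\frac{a'F}g+\frac{r_t^2}{\ka^2r}.
\end{align*}
Since $W\lesssim a$, $k\lesssim a(y)$ and $\ka\int|j|/g\lesssim1$, the term $I_4$ is controlled by \eqref{err1}.

For $I_5$ we compute
$$
\Big(\frac{W'}g\Big)'=\ka^2\frac{\theta^4\lambda}{g^2}h'+\ka^2\Theta h+\frac{2(1+\gamma)W}{x^2g},\qquad \Theta=\Big(\frac{\theta^4\lambda}{g^2}\Big)'-\frac{(1+\gamma)\theta^4\lambda}{xg^2}.
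$$
The first term contributes positively, because $h'\ell'\ge0$. In the second we write $h\ell'=(\frac h2-\ell)'$ and integrate by parts, using $0\le\frac h2-\ell\le h^2$ and $|\Theta'|\lesssim(xg)^{-2}$. In the third we use $|\ell'|\lesssim U^2/\ka$. By \eqref{mass} we get $I_5\ge-C\ka^{-1}r^{-2}$.

After integration in $\ka$ we arrive at
\begin{equation}\label{It}
\frac{d\mathcal I}{dt}\ge4\cT-C(\cS+\cN+\cE).
\end{equation}
Add a small fixed multiple of \eqref{It} to \eqref{Vt}, and then take $K_0$ large. Since $\cV$ and $\mathcal I$ are bounded, this proves \eqref{mor1}. Inserting the resulting bound for $\cT$ into \eqref{Vt} proves \eqref{mor2}. \qed

\section{Non-existence of mass at zero velocity}

Put $T_R=R^{(3+\gamma)/2}$. We show that the region $x\lesssim R$ is nearly empty at some time of order $T_R$, and that little mass crosses $x\sim R$ between a time of order $R$ and that time. So the region was already nearly empty at the earlier time.

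\subsection{Evacuation}

\begin{lem}\label{evac}
As $T\to\infty$, uniformly in $R\ge1$,
$$
\frac1T\int_0^T\!\!\int_0^{4R}|w|^2\,dx\,dt\le C\Big(\frac{T_R}T\Big)^{\frac12}+o(1).
$$
\end{lem}

\begin{proof}
Apply \eqref{mor1} with $K=K_0$, with a large radius $\rho$ in place of $R$, and with $r\equiv\rho$. By the Cauchy--Schwarz inequality, $\cN\gtrsim T_\rho^{-1}(\int_{2\rho}^{4\rho}|w|^2)^2$. Therefore
$$
\frac1T\int_0^T\!\!\int_{2\rho}^{4\rho}|w|^2\lesssim\Big(\frac{T_\rho}T\Big)^{\frac12}+\rho^{-\frac\beta4}(\log\rho)^{\frac12}.
$$
Sum over dyadic $\rho$ with $X\le\rho\le2R$. The sum of the last terms is small when $X$ is large. The region $x\lesssim X$ is handled by Lemma \ref{prop}.
\end{proof}

\subsection{The increment of the virial functional}
Fix $K\ge K_0$. In Proposition \ref{mor} we now take $r(t)=R+t^{4/(7+\gamma)}$, for which
\begin{equation}\label{E}
\int_0^\infty\cE\,dt\lesssim R^{-\frac\beta4}\log R.
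\end{equation}
We write $\cV_R$ and $\cS_R$ to show the dependence on $R$. Let $t_k$ and $v_+$ be as in Proposition \ref{far}.

\begin{lem}\label{incr}
There is $L=L(K)$ such that, with $R_k=t_k/L$,
$$
\limsup_{k\to\infty}\int_{t_k}^\infty\cS_{R_k}\,dt\lesssim K^{-2}.
$$
\end{lem}

\begin{proof}
We consider two cases together: $R$ is fixed, or $R=R_k$. Let $\nu_k$ be the measure of Lemma \ref{herg} at time $t_k$ for the weight $a(t_k,\cdot)$. Then
$$
\cV_R(t_k)=\int\phi_R\,d\nu_k,\qquad \phi_R(\xi)=\frac12\Big(\arctan\frac\xi{2\ka_0}-\arctan\frac\xi{2R}\Big).
$$
The weight is supported in $x>\sqrt{t_k}$. Fix $\ka>0$. Since $P(t_k)\to0$, the $H^1$ bound and the last bound of Lemma \ref{prop} give
$$
(2\ka-\partial_x)\frac{w(t_k)}{2\ka-ix/2t_k}=w(t_k)+o(1)\quad\text{in }L^2(x>\sqrt{t_k}).
$$
Combining this with \eqref{lin}, we get
$$
\int\frac{d\nu_k}{2\ka-i\xi}=\int\frac{d\tilde\nu_k}{2\ka-i\xi}+o(1),
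$$
where $\tilde\nu_k$ is the image of $a(t_k,t_ky)|v(1/t_k,y)|^2dy$ under $y\mapsto y/2$. The measures $\tilde\nu_k$ are tight, and $\nu_k$ and $\tilde\nu_k$ have the same mass. A finite positive measure is determined by the above transform. Hence $\nu_k$ and $\tilde\nu_k$ have the same weak limits along subsequences.

If $R$ is fixed, Proposition \ref{far} shows that every such limit has mass at most $\|v_+\|_{L^2}^2$ outside $\xi=0$. Since $\phi_R$ is continuous, $\phi_R(0)=0$ and $|\phi_R|\le\frac\pi4$, we obtain
\begin{equation}\label{up}
\limsup_{k\to\infty}\cV_R(t_k)\le\frac\pi4\|v_+\|_{L^2}^2.
\end{equation}
If $R=R_k$, then $a(t_k,t_ky)\to a_*(Ly)$ uniformly, where $a_*(x)=(1-\frac12x^{-\gamma})(1-x^{-2})_+^4$. Also $\phi_{R_k}\to\frac\pi4$ locally uniformly on $(0,\infty)$. So for large $L$,
\begin{equation}\label{low}
\lim_{k\to\infty}\cV_{R_k}(t_k)=\frac\pi4\int a_*(Ly)|v_+|^2dy\ge\frac\pi4\|v_+\|_{L^2}^2-K^{-2}.
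\end{equation}
Now apply \eqref{mor2} with $R=R_k$ on $[t_k,t_l]$. Let $l\to\infty$ and then $k\to\infty$, using \eqref{up}, \eqref{low} and \eqref{E}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $R=R_k$ and $T=K^{1/4}T_R$, with $k$ large. Then $t_k=o(T)$, and $r(t)\le\frac32R$ for $t\le T$. In particular $a'\sim1/R$ on $[2R,4R]$ at these times.

Choose a real $\psi\in C_c^\infty(2,4)$ with $\int\psi^2=1$. Put $\chi(x)=\int_{x/R}^\infty\psi^2$ and $f=\psi(x/R)w$. The local conservation of mass gives
$$
\Big|\frac d{dt}\int\chi|w|^2\Big|=\frac2R\Big|\im\int\bar ff'\Big|\lesssim\frac1R\int|\xi||\widehat f|^2\,d\xi.
$$
We split $w=(q-2\ka m)/\sqrt g+2\ka m/\sqrt g$. We estimate the first part of $f$ in $L^2$ and the second in $\dot H^1$. By \eqref{alg}, \eqref{pos} and \eqref{mass},
$$
\int\frac{\xi^2}{\ka^2+\xi^2}|\widehat f|^2\,d\xi\lesssim\int_{2R}^{4R}\frac Fg\,dx+\frac1{\ka^2R^2}.
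$$
For $0<\ep<1$ we have the elementary bound
$$
|\xi|\lesssim\ep\ka_0+\frac1\ep\int_{\ka_0}^R\frac{\xi^2}{\ka^2+\xi^2}\,d\ka+\frac{\xi^2}R.
$$
Since $f$ is bounded in $H^1$, it follows that for $t\le T$
$$
\Big|\frac d{dt}\int\chi|w|^2\Big|\lesssim\frac{\ep\ka_0}R+\frac1\ep\Big(\cS_R+\frac1{\ka_0R^3}\Big)+\frac1{R^2}.
$$
Take $\ep=K^{-3/2}$. We have $\ka_0T/R=K^{5/4}$, while $T/(\ka_0R^3)$ and $T/R^2$ tend to zero because $\gamma<1$. So Lemma \ref{incr} gives
$$
\limsup_{k\to\infty}\int_{t_k}^T\Big|\frac d{dt}\int\chi|w|^2\Big|\,dt\lesssim K^{-\frac14}.
$$

By Lemma \ref{evac} there is a time in $[t_k,T]$ at which $\int\chi|w|^2\lesssim K^{-1/8}+o(1)$. The same bound therefore holds at time $t_k$. Since $\chi=1$ for $x\le2t_k/L$,
$$
\limsup_{k\to\infty}\int_0^{2/L}|v(1/t_k,y)|^2\,dy\lesssim K^{-\frac18}.
$$
On $(2/L,\infty)$ we have strong convergence by Proposition \ref{far}. Thus the conserved mass satisfies
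$$
\|v(s)\|_{L^2}^2\le\|v_+\|_{L^2}^2+CK^{-\frac18},
$$
with $C$ independent of $K$. Letting $K\to\infty$, we get $\|v(s)\|_{L^2}\le\|v_+\|_{L^2}$. As $v(s)\rightharpoonup v_+$ when $s\to0$, the convergence is strong. This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

\end{document}
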